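# Bending paths and Dehn surgery on immersed surfaces

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

A closed embedded essential surface in a 3-manifold stays incompressible after most Dehn fillings on a boundary torus. By Culler–Gordon–Luecke–Shalen [CGLS, Theorem 2.4.3] and Wu [Wu1], the exceptional slopes either lie within distance one of a slope homotopic into the surface, or number at most three. Immersed essential surfaces are far more common [CLR], and Wu [Wu2] showed that in hyperbolic manifolds they obey a similar rule. The purpose of this paper is to give a short proof of his theorem.

Let $W$ be a compact orientable 3-manifold which is *hyperbolic*, meaning that its interior carries a complete hyperbolic metric, possibly of infinite volume. A *surface* in $W$ is a map $F:(S,\partial S)\to (W,\partial W)$, where $S$ is a compact surface, not necessarily connected or orientable. It is *essential* if it is $\pi_1$-injective on each component, is $\partial$-incompressible, and cannot be homotoped rel boundary into $\partial W$.

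Let $T=T_1\cup\dots\cup T_n$ be a union of torus components of $\partial W$. A *multiple slope* $\gamma=(\gamma_1,\dots,\gamma_n)$ consists of one slope on each $T_i$, and $W(\gamma)$ is the result of filling along these slopes. A slope on $T$ is a *coannular slope* of $F$ if one of its nonzero multiples is homotopic to a curve on $F$. For a set $\beta$ of slopes, $\Delta(\gamma,\beta)$ is the least intersection number $\Delta(\gamma_i,\delta)$, taken over all $i$ and all $\delta\in\beta$ lying on $T_i$. It is infinite if $\beta$ is empty.

**Theorem 4.3** (Wu [Wu2, Theorem 5.3]). *Let $W$ and $T$ be as above, let $F$ be an essential surface in $W$ whose boundary misses $T$, and let $\beta$ be its set of coannular slopes on $T$. One can find an integer $K$ and a finite set $\Lambda$ of slopes on $T$ with the following property. If $\Delta(\gamma,\beta)\ge K$ and no $\gamma_i$ belongs to $\Lambda$, then $F$ is $\pi_1$-injective in $W(\gamma)$.*

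Wu puts a negatively curved metric on $W(\gamma)$ by the $2\pi$ theorem, spans a trivial curve by a least area disk, and compares the Gauss–Bonnet formula with area estimates in the cusps. Related results for special classes of surfaces are in [Ag1, §7], [Ba], [CL] and [Wu3]. Baker and Cooper [BC, §8] study surfaces in Dehn fillings by means of their convex combination theorem.

The closest work to ours is group-theoretic. Once $F$ is known to be geometrically finite, the theorem follows from the results of Groves and Manning on wide fillings [GM2, §4]. The hard step there is a "Greendlinger lemma", which says that a curve killed by the filling runs almost all the way around a multiple of some filling slope. Two methods are in use for such lemmas. One [AGM, GM2] rests on the Dehn filling theorem for relatively hyperbolic groups [Os, GM1] and on uniform hyperbolicity of the quotient spaces. The other builds the kernel of the filling inductively by windmills. This was done by Dahmani, Guirardel and Osin [DGO], following Gromov, and was streamlined with projection complexes in [CMM, BD].

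We also go through a Greendlinger lemma, Theorem 3.2, but obtain it from one geometric series and one minimality argument. No metric is put on $W(\gamma)$ or on any quotient space, no disk is spanned, and nothing about the structure of the kernel is needed. The only substantial results quoted are the standard ones which make $F$ geometrically finite. They do not involve Dehn filling, and both Wu's proof and the route through [GM2] need this step as well.

In section 2 we collapse horoballs to get a graph, and show that a geodesic of the graph which misses a horoball has small projection to it. The graph is a variant of Farb's electric space, and the estimate is a form of his bounded coset penetration [Fa]. In section 3 we prove the Greendlinger lemma by bending paths in this graph. Bending appears in Dahmani–Hagen–Sisto [DHS] and Clay–Mangahas [CM], who use it after deriving such a lemma from windmills. The step we believe to be new is to prove the lemma itself by bending, through a peak reduction in the spirit of Whitehead [Wh]. In section 4 we deduce the theorem, by a comparison like that of [GM2, Lemma 4.2].

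*Definitions and conventions.* We use the upper half space model of $\mathbb H^3$, with height $z$ and hyperbolic distance $d$. Horoballs are closed. To *normalize* a horoball $B$ is to choose coordinates in which $B=\{z\ge 1\}$. The horosphere $\partial B$ is a Euclidean plane, and we write $|a-b|$ for the distance in it. A parabolic isometry $t$ preserving $B$ acts on $\partial B$ as a translation, whose length is written $|t|$.

Throughout, $\Gamma$ is a torsion-free Kleinian group and $\mathcal B$ is a $\Gamma$-invariant family of pairwise disjoint horoballs.

## §2. Projections to horospheres

Define a graph $G$ as follows. Its vertices are the horoballs of $\mathcal B$ and the points of $\mathbb H^3$ lying in none of them, so the vertices partition $\mathbb H^3$. Two distinct vertices are adjacent if their hyperbolic distance is at most $1$. The group $\Gamma$ acts on $G$.

Let $\rho$ be the graph metric. Cut the shortest segment between two vertices into pieces of length at most $1$, and take the vertices containing the division points. This shows that $G$ is connected and that
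$$\rho(u,v)\le d(u,v)+1. \tag{2-1}$$

For $B\in\mathcal B$ and a vertex $v\ne B$, let $p_B(v)$ be the point of $\partial B$ nearest to $v$. Clearly $p_{gB}(gv)=g\,p_B(v)$ for $g\in\Gamma$.

**Lemma 2.1.** *If some geodesic of $G$ from $u$ to $v$ misses the vertex $B\in\mathcal B$, then $|p_B(u)-p_B(v)|\le 25$.*

*Proof.* Normalize $B$, and let $v_0,\dots,v_m$ be the geodesic. Each $v_i$ is a point or a Euclidean ball tangent to $\{z=0\}$. Its highest point lies directly below $p_B(v_i)$, at height $h_i=e^{-d(v_i,B)}$. All of $v_i$ is within horizontal distance $h_i/2$ of $p_B(v_i)$.

Choose $a\in v_i$ and $b\in v_{i+1}$ with $d(a,b)\le1$. Their Euclidean distance is
$$2\sqrt{z(a)z(b)}\,\sinh\tfrac{d(a,b)}2\le (h_i+h_{i+1})\sinh\tfrac12 .$$
Therefore
$$|p_B(v_i)-p_B(v_{i+1})|\le(\tfrac12+\sinh\tfrac12)(h_i+h_{i+1}).$$

Choose $k$ so that $\rho(v_k,B)$ is least. Since the path is a geodesic,
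$$|i-k|\le\rho(v_i,B)+\rho(v_k,B)\le 2\rho(v_i,B).$$
By (2-1) we get $h_i\le e^{1-|i-k|/2}$. Summing over $i$,
$$|p_B(u)-p_B(v)|\le (1+2\sinh\tfrac12)\sum_{j\in\mathbb Z}e^{1-|j|/2}<2.1\times 11.2<25. \qquad\square$$

## §3. Bending paths and the kernel of a filling

Suppose that for each $B\in\mathcal B$ we are given a subgroup $N_B$ of $\Gamma$, possibly trivial, which preserves $B$ and acts on $\partial B$ by translations. Assume that $N_{gB}=gN_Bg^{-1}$ for all $g\in\Gamma$. Let $N$ be the group generated by all the $N_B$, and fix a point $o$ outside the horoballs.

In this section a *path* is an edge path $\sigma=(v_0,\dots,v_m)$ in $G$ which starts at $o$ and ends at a point outside the horoballs. It may repeat vertices. If $v_j$ is a horoball $B$ and $t\in N_B$, then
$$(v_0,\dots,v_j,\ tv_{j+1},\dots,tv_m)$$
is a path of the same length. We say it is obtained by *bending* $\sigma$ at place $j$ by $t$. Bending by $t^{-1}$ undoes this. Two paths are *equivalent* if they differ by a finite sequence of bendings.

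**Lemma 3.1.** *Let $\sigma=(v_i)$ and $\sigma'=(v_i')$ be distinct equivalent paths, and let $v_0,\dots,v_j$ be their longest common initial segment. Then $v_j$ is a horoball $B$, and $v'_{j+1}=tv_{j+1}$ for some nontrivial $t\in N_B$.*

*Proof.* Bending at place $k$ by $s$ and then at place $i<k$ by $t$ has the same effect as bending at $i$ by $t$ and then at $k$ by $tst^{-1}$. Successive bendings at one place combine into a single bending. Hence $\sigma'$ is obtained from $\sigma$ by nontrivial bendings at strictly increasing places.

Let the first of these be at $v_i=B$, by $t$. Then $\sigma'$ begins with $v_0,\dots,v_i,tv_{i+1}$. Since $t$ moves $p_B(v_{i+1})$, we have $tv_{i+1}\ne v_{i+1}$, so $i=j$. $\square$

**Theorem 3.2.** *Assume that $|t|>100$ for all $B\in\mathcal B$ and all nontrivial $t\in N_B$. If $x\ne o$ lies in the orbit $No$, then there are a horoball $B\in\mathcal B$ and a nontrivial $t\in N_B$ such that*
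$$|p_B(x)-t\,p_B(o)|\le 75 .$$

*Proof.* A *link* from $y$ to $y'$ is a pair $(\sigma,\sigma')$ of equivalent paths ending at $y$ and $y'$ respectively. Its length is the common length of the two paths. A *chain* is a finite sequence of links leading from $o$ to $x$, each starting at the point where the previous one ends.

If $t\in N_B$, then any path through $B$ ending at $y$ can be bent to give a link from $y$ to $ty$. Since $G$ is connected and the groups $N_B$ generate $N$, chains exist. Choose one such that, in this order of priority,

(a) the greatest length $m$ of a link is as small as possible;

(b) the number of links of length $m$ is as small as possible;

(c) in the first link $(\sigma,\sigma')$ of length $m$, the common initial segment of $\sigma$ and $\sigma'$ is as long as possible.

Let $y,y'$ be the endpoints of $\sigma,\sigma'$. We have $\sigma\neq\sigma'$, since otherwise the link could be deleted. By Lemma 3.1 the two paths separate at a horoball $B$, and their next vertices are $v$ and $tv$ for some nontrivial $t\in N_B$. Write $p=p_B$.

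At this place, bend $\sigma$ by $t$ to get $\sigma_1$, and bend $\sigma'$ by $t^{-1}$ to get $\sigma_1'$. This gives two links of length $m$,
$$(\sigma_1,\sigma')\ \text{ from } ty \text{ to } y',\qquad (\sigma,\sigma_1')\ \text{ from } y \text{ to } t^{-1}y'.$$
Each has a longer common initial segment than $(\sigma,\sigma')$.

*Claim. No path of length less than $m$ passes through $B$ and ends at $y$ or $y'$.*

Such a path ending at $y$ would give a link from $y$ to $ty$ of length less than $m$. We could replace $(\sigma,\sigma')$ by this link followed by $(\sigma_1,\sigma')$, contradicting (c). Such a path ending at $y'$ would give a link from $t^{-1}y'$ to $y'$ of length less than $m$. We could replace $(\sigma,\sigma')$ by $(\sigma,\sigma_1')$ followed by this link, again contradicting (c). This proves the claim.

By the claim, the parts of $\sigma$ and $\sigma'$ from $B$ to $y$ and $y'$ are geodesics, so they do not return to $B$. Lemma 2.1 gives
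$$|p(y)-p(v)|\le25,\qquad |p(y')-t\,p(v)|\le 25 .$$
The point $y$ is either $o$ or the end of an earlier link, so $\rho(o,y)<m$. By the claim a geodesic from $o$ to $y$ misses $B$, so $|p(o)-p(y)|\le25$. As $t$ is an isometry of $\partial B$, the three inequalities give
$$|p(y')-t\,p(o)|\le 75. \tag{3-1}$$

It remains to show that $y'=x$. Suppose that $(\sigma,\sigma')$ is followed by another link $(\tau,\tau')$. Since $|t|>100$, (3-1) implies $|p(y')-p(o)|>25$. By Lemma 2.1 every geodesic from $o$ to $y'$ passes through $B$, and so $\rho(o,y')\ge m$ by the claim.

Now $\tau$ ends at $y'$ and has length at most $m$. It is therefore a geodesic, and passes through $B$. Bend it there by $t^{-1}$ to get a path $\tau_1$ ending at $t^{-1}y'$. Replacing the links $(\sigma,\sigma')$, $(\tau,\tau')$ by $(\sigma,\sigma_1')$, $(\tau_1,\tau')$ contradicts (c). Hence $(\sigma,\sigma')$ is the last link, and $y'=x$. $\square$

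## §4. Dehn surgery on immersed surfaces

Let $W$ be a compact, connected, orientable, hyperbolic 3-manifold with nonempty boundary and nonabelian fundamental group. We use three standard facts.

**(F1)** The interior of $W$ has a geometrically finite hyperbolic structure $\mathbb H^3/\Gamma$ whose cusps correspond exactly to the tori of $\partial W$. If $\partial W$ consists of tori, this is the given structure. Otherwise it comes from Thurston's uniformization theorem; see [Mg].

**(F2)** A finitely generated subgroup $H$ of this group $\Gamma$ is geometrically finite, unless $\mathbb H^3/\Gamma$ has finite volume and a finite index subgroup of $H$ is the fiber group of a finite cover of $W$ fibering over the circle. In infinite volume this is due to Thurston [Mg, Proposition 7.1]. In finite volume it is the covering theorem [Th, Ca] together with tameness [Bn, Ag2, CG].

**(F3)** Let $H$ be nonelementary and geometrically finite. Remove from the convex hull of its limit set the interiors of an $H$-invariant family of horoballs, which includes one at each parabolic fixed point of $H$. Then $H$ acts cocompactly on what remains. This is one of the usual descriptions of geometric finiteness; see [Bw].

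Fix $\Gamma$ as in (F1), and choose disjoint embedded cusp neighborhoods. Their lifts form a locally finite family $\mathcal B$ of disjoint horoballs, one at each parabolic fixed point of $\Gamma$. Each $T_i$ acquires a Euclidean metric, and $|\delta|$ denotes the length of a slope $\delta$ in it. If $B$ lies over $T_i$, its stabilizer in $\Gamma$ is $\pi_1T_i$, which we regard as a lattice of translation vectors of $\partial B$. For a subgroup $H$ of $\Gamma$, let $H_B$ be the stabilizer of $B$ in $H$.

**Lemma 4.1.** *Let $H$ be a geometrically finite subgroup of $\Gamma$.*

*(1) The horoballs $B\in\mathcal B$ with $H_B\neq1$ fall into finitely many $H$-orbits.*

*(2) There are a point $o$ outside the horoballs and a constant $w\ge0$ such that, for all $B\in\mathcal B$ and $h\in H$, some $s\in H_B$ satisfies $|p_B(ho)-s\,p_B(o)|\le w$.*

*Proof.* There is a closed, convex, $H$-invariant set $C$, not contained in any member of $\mathcal B$, such that $H$ acts cocompactly on $C_0=C-\bigcup \operatorname{Int}B$. If $H$ is nonelementary, use (F3). If $H$ is trivial, take a point outside the horoballs, and if it is generated by a loxodromic element, take the axis. Otherwise $H$ stabilizes some $B$. Normalize $B$ and take $C=V\times[\frac12,\infty)$, where $V\subset\mathbb R^2$ is spanned by the translation vectors of $H$.

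Being connected, $C$ contains a point $o$ outside all the horoballs. Write $C_0=HD$ with $D$ compact.

Only finitely many horoballs meet $D$, so those meeting $C_0$ fall into finitely many $H$-orbits. If $1\ne s\in H_B$, then for large $k$ the segment $[o,s^ko]\subset C$ crosses $\partial B$, so $B$ meets $C_0$. This proves (1).

For fixed $B$, the elements $g\in H$ such that $g^{-1}B$ meets $D$ form finitely many cosets $H_B\,g$. Hence $C\cap\partial B$ has bounded image in $\partial B/H_B$. Only finitely many orbits of horoballs meet $C_0$, so the diameters of these images have a common bound $w_0$.

Now normalize $B$. A point at height $z$ on a geodesic semicircle is within horizontal distance $z$ of the nearer foot. So a geodesic segment in $\{z\le1\}$ travels horizontally at most $1$ while rising and at most $1$ while falling.

If $[o,ho]$ misses $B$, it follows that $|p_B(ho)-p_B(o)|\le 2$. Otherwise $[o,ho]$ enters and leaves $B$ at points of $C\cap\partial B$, which are within distance $2$ of $p_B(o)$ and $p_B(ho)$ respectively. Thus (2) holds with $w=w_0+4$. $\square$

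Call a slope on $T_i$ an *$H$-slope* if a nonzero multiple of it lies in $H_B$ for some $B$ over $T_i$. Equivalently, a nonzero multiple of it is conjugate into $H$.

**Theorem 4.2.** *Let $H$ and $w$ be as in Lemma 4.1. Let $\gamma$ be a multiple slope on $T$ such that, for every $i$,*

*(i) $|\gamma_i|>w+100$;*

*(ii) $\Delta(\gamma_i,\delta)\operatorname{Area}(T_i)/|\delta|>w+75$ for every $H$-slope $\delta$ on $T_i$.*

*Then $H$ injects into $\pi_1W(\gamma)$.*

*Proof.* Let $N_B$ be generated by $\gamma_i$ if $B$ lies over $T_i$, and let it be trivial if $B$ lies over an unfilled torus. By van Kampen's theorem, the group $N$ they generate is the kernel of $\Gamma\to\pi_1W(\gamma)$.

Suppose that $1\ne h\in H\cap N$, and let $o$ be the point given by Lemma 4.1. Since $\Gamma$ acts freely, $ho\neq o$. By (i) we may apply Theorem 3.2 to $x=ho$. We get a horoball $B$ over some $T_i$ and a vector $t=k\gamma_i$, $k\ne0$, with $|p_B(ho)-t\,p_B(o)|\le75$. By Lemma 4.1(2) there is then a vector $s\in H_B$ with
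$$|k\gamma_i-s|\le w+75 .$$

If $s=0$, this contradicts (i). Otherwise $s$ is a multiple of an $H$-slope $\delta$. The component of $k\gamma_i-s$ perpendicular to $\delta$ has length $|k|\,\Delta(\gamma_i,\delta)\operatorname{Area}(T_i)/|\delta|$, and this contradicts (ii). $\square$

**Theorem 4.3.** *Let $W$ be a compact orientable hyperbolic 3-manifold, and $T$ a union of tori in $\partial W$. Let $F$ be an essential surface in $W$ whose boundary misses $T$, and let $\beta$ be its set of coannular slopes on $T$. One can find an integer $K$ and a finite set $\Lambda$ of slopes on $T$ with the following property. If $\Delta(\gamma,\beta)\ge K$ and no $\gamma_i$ belongs to $\Lambda$, then $F$ is $\pi_1$-injective in $W(\gamma)$.*

*Proof.* We may assume that $W$ is connected and $T\neq\emptyset$. If $\pi_1W$ were abelian, $W$ would be a solid torus or $T^2\times I$. In the first case $F$ would consist of spheres, and in the second $\partial F$ would lie in a single boundary torus. Either way $F$ could be homotoped rel boundary into $\partial W$. So $\pi_1W$ is nonabelian, and the setting above applies.

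It suffices to treat one component $F:S\to W$, since we can then take the largest $K$ and the union of the sets $\Lambda$. Put $H=F_*(\pi_1S)$. The $H$-slopes on $T$ are exactly the coannular slopes of this component.

We first show that $H$ is geometrically finite. If not, then by (F2) a finite cover $W'$ of $W$ fibers over the circle, with a fiber $\Sigma$ whose group has finite index in $H$. The corresponding finite cover $S'$ of $S$ lifts to the cover $\Sigma\times\mathbb R$ of $W'$. Projecting to $\Sigma$ gives a map $f:(S',\partial S')\to(\Sigma,\partial\Sigma)$ which is an isomorphism on $\pi_1$.

Since $\chi(\Sigma)<0$, Nielsen's theorem [He, Theorem 13.1] says that $f$ is homotopic, as a map of pairs, to a covering. Thus $f(\partial S')$ meets every component of $\partial\Sigma$. But the fiber meets every boundary torus of $W'$, including those over $T$. Hence $\partial F$ meets $T$, a contradiction.

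If $H_B$ has rank two for some $B$ over $T_i$, then every slope on $T_i$ is coannular, and the statement holds vacuously with $K=1$. Otherwise each such $H_B$ determines at most one slope, so by Lemma 4.1(1) there are only finitely many $H$-slopes on $T$.

Let $w$ be as in Lemma 4.1. Choose an integer $K$ greater than $(w+75)|\delta|/\operatorname{Area}(T_i)$ for all $i$ and all $H$-slopes $\delta$ on $T_i$. Let $\Lambda$ be the finite set of slopes on $T$ of length at most $w+100$. If $\Delta(\gamma,\beta)\ge K$ and no $\gamma_i$ is in $\Lambda$, then $H$ injects into $\pi_1W(\gamma)$ by Theorem 4.2. Since $F_*:\pi_1S\to H$ is an isomorphism, the proof is complete. $\square$

**Remark 4.4.** The numbers $100$ and $75$ have not been optimized. They are larger than the corresponding constants $12\pi$ and $5\pi$ in [Wu2, Theorem 5.2], where the cusps and the width are normalized differently. Some dependence of $K$ on the surface is unavoidable, by [Wu2, Theorem 6.1].
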